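\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gb}{\bar{\gamma}}
\newcommand{\att}{(\cdot,t)}
\newcommand{\mh}{\mathcal{H}}

\title[Space Curves with Convex Projections]{A Short Proof that Space Curves with Convex Projections Shrink to Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Qi Sun's theorem on Curve Shortening flow in $\R^n$: a closed curve with a one-to-one convex projection onto a plane has a one-to-one uniformly convex projection at all positive times, and it shrinks to a point.

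The only analytic inputs are the classical maximum principle and the fact that the flow continues while its curvature is bounded. The proof also bounds the curvature explicitly in terms of the diameter.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
A smooth family of closed immersed curves $\gamma:S^1\times[0,T)\to\R^n$, with $S^1=\R/2\pi\mathbb Z$, moves by Curve Shortening flow (CSF) if
\begin{equation}
\gamma_t=\gamma_{ss},\qquad \partial_s:=|\gamma_u|^{-1}\partial_u .
\end{equation}
We write $k=|\gamma_{ss}|$ for the curvature, and $T$ is always the maximal time of existence.

Gage and Hamilton \cite{GH} proved that convex plane curves shrink to round points. Sun \cite{Sun24} showed that convergence to a point persists in every codimension, provided the curve projects one-to-one onto a convex plane curve. The purpose of this paper is to give a simpler proof of Sun's theorem.

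\subsection*{Notation}
\subsubsection*{Projection curve}
The map $P_{xy}:\R^n\to\R^2$ keeps the first two coordinates, and $\gb:=P_{xy}\circ\gamma$. A tangent line of $\gamma$ is \emph{vertical} if $\gb_s=0$ at the point of tangency. The letter $s$ always refers to arc-length on $\gamma$, even when we differentiate another curve. For $X,Y\in\R^2$ we put $X\times Y:=X_1Y_2-X_2Y_1$.

\subsubsection*{Planar convexity}
\begin{defi}
A continuous map $S^1\to\R^2$ is a \emph{convex curve} if it is injective and its image bounds a convex region. A smooth map $S^1\to\R^2$ is \emph{uniformly convex} if it is an embedding whose curvature vanishes nowhere.
\end{defi}

\subsection*{Statement of the main result}
\begin{thm}[{Sun \cite[Theorem 1.5]{Sun24}}]\label{main}
Let $n\geq2$ and let $\gamma:S^1\times[0,T)\to\R^n$ be the CSF starting from a smooth embedded curve $\gamma_0$. Suppose that $P_{xy}$ is injective on $\gamma_0$ and that $\gb_0$ is convex.
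\begin{enumerate}[label=(\alph*)]
\item If $0<t<T$, then $P_{xy}$ is injective on $\gamma\att$, no tangent line of $\gamma\att$ is vertical, and $\gb\att$ is uniformly convex.
\item The curves $\gamma\att$ converge uniformly to a single point as $t\to T$.
\end{enumerate}
\end{thm}

As in \cite{Sun24}, the curve $\gamma_0$ may have vertical tangent lines, and $\gb_0$ may have corners and straight pieces.

\subsubsection*{Proof strategy}
Once $\gamma$ is given, $f_t=f_{ss}$ is a \emph{linear} equation. The proof has three steps.
\begin{enumerate}
\item This linear equation preserves the convexity of every $\R^2$-valued solution, because the area of an inscribed triangle solves a heat equation in its three vertices. The solution $\gb$ gives part (a).
\item Small perturbations of $\gb$ built from $|\gamma-p|^2+2t$ and the coordinates of $\gamma$ are also convex solutions. Adding the convexity inequalities for two opposite perturbations gives
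\[
\gb_s(u)\times\big(\gb(v)-\gb(u)\big)\geq\delta\,|\gamma(v)-\gamma(u)|^2,
\]
with one constant $\delta>0$ from any fixed positive time up to $T$.
\item For a suitable origin, this inequality bounds $\gb\times\gb_s$ from below in terms of the diameter of the \emph{space} curve. Tso's method then bounds $k$ unless that diameter tends to zero, which gives part (b).
\end{enumerate}

\subsection*{Previous results of H\"attenschweiler, Minar\v{c}\'{\i}k \& Bene\v{s}, and Sun}
H\"attenschweiler \cite[Theorem 3.59]{Hat} proved that a one-to-one uniformly convex projection stays so and collapses to a segment or a point. Minar\v{c}\'{\i}k and Bene\v{s} \cite{MB} proved that convexity of the projection is preserved in $\R^3$ as long as no vertical tangent line appears.

Sun's proof of part (a) uses the Sturmian theorem, a convexity criterion of Milnor and the evolution equations of the projection curve. His proof of part (b) has several stages. A three-point condition, preserved thanks to the Sturmian theorem, controls the remaining coordinates by the projection. The limit of the projected regions is identified, and a barrier shows that it is not a segment. Finally, gradient bounds in graphical charts, followed by Nash--Moser and Schauder estimates, show that the limit has no interior.

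The proof below needs no zero counting, limit curve, graphical charts or Nash--Moser and Schauder estimates, and it treats all $n$ at once. Step (2) takes the place of both the three-point condition and the barrier. We do keep one idea from Sun's use of the three-point condition: a constant found by compactness at one positive time can be carried to all later times by the linear equation.

It is now known that the limit point is round. Sun's proof of this \cite{Sun25} relies on Theorem \ref{main}. Hu and Ma \cite{HM} gave another proof, which extends to pseudo-Euclidean spaces and again uses the Sturmian theorem, barriers and interior parabolic estimates. Mramor \cite{Mra} studies noncompact curves with convex projections. We do not reprove these later results.

\subsection*{Sources of the method}
Determinants of solutions of a one-dimensional diffusion equation are a classical tool, see Karlin and McGregor \cite{KM}. Convexity preserving kernels on the circle go back to P\'olya and Schoenberg \cite{PS}. Step (1) is a maximum principle version of these ideas. Signed triangle areas are also used in \cite{JSZ} to preserve the convexity of evolving polygons. The inequality in Step (2) belongs to the family of two-point estimates of Huisken \cite{Hui} and Andrews \cite{And}, and is closest to the exterior ball estimate of Andrews, Langford and McCoy \cite{ALM}, although we derive it differently. Step (3) is the argument of Tso \cite{Tso}, with $\gb\times\gb_s$ in place of the support function. A related quotient appears in the curvature estimate for ramps of Altschuler and Grayson \cite{AG}.

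\subsection*{Outline of the paper}
Step (1) and part (a) are in \S\ref{sec:convex}, and Step (2) is in \S\ref{sec:ball}. In \S\ref{sec:point} we deduce part (b) from the curvature bound of Step (3), which is proved in \S\ref{sec:curv}.

\section{Convexity of the projection}\label{sec:convex}

\subsection*{The heat operator of the flow}
Let $\mh:=\partial_t-\partial_s^2$. In the parameter $u$,
\[
\partial_s^2=a\,\partial_u^2+\tfrac12a_u\,\partial_u,\qquad a:=|\gamma_u|^{-2}>0,
\]
so $\mh$ is a linear parabolic operator with smooth coefficients on $S^1\times[0,T)$. From $|\gamma_u|_t=(\gamma_s\cdot\gamma_{sss})|\gamma_u|=-k^2|\gamma_u|$ we get $\partial_t\partial_s=\partial_s\partial_t+k^2\partial_s$. Hence, for every smooth $f$,
\begin{equation}\label{commute}
\mh(f_s)=(\mh f)_s+k^2f_s .
\end{equation}
The flow equation and $|\gamma_s|=1$ give, for every fixed $p\in\R^n$,
\begin{equation}\label{solutions}
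\mh\gamma=0,\qquad \mh\big(|\gamma-p|^2+2t\big)=0 .
\end{equation}

\subsection*{The maximum principle}
We use the weak and strong maximum principles and the Hopf boundary point lemma in the following form, see \cite[Chapter 3]{PW}.

\begin{lem}\label{MP}
Let $F$ be a smooth solution on $(S^1)^m\times[t_0,T)$ of
\[
F_t=\sum_{i=1}^m\big(a_iF_{u_iu_i}+b_iF_{u_i}\big)+cF,
\]
where the coefficients are smooth and $a_i>0$. Let $\Omega\subset(S^1)^m$ be open and connected, possibly with empty boundary. Suppose that $F=0$ on $\partial\Omega\times[t_0,T)$ and that $F(\cdot,t_0)\geq0$ in $\Omega$. Then $F\geq0$ in $\Omega\times[t_0,T)$.

If in addition $F(\cdot,t_0)\not\equiv0$ in $\Omega$, then for every $t>t_0$:
\begin{enumerate}[label=(\roman*)]
\item $F\att>0$ in $\Omega$;
\item at a boundary point near which $\Omega$ is an open half-space, $F\att$ has positive derivative in every direction that points into this half-space.
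\end{enumerate}
\end{lem}

The next consequence is well known.

\begin{lem}\label{balls}
A closed ball that contains $\gamma(\cdot,t_0)$ contains $\gamma\att$ for all $t\in[t_0,T)$. Moreover $T<\infty$.
\end{lem}

\begin{proof}
Let the ball have center $p$ and radius $R$. By \eqref{solutions} and Lemma \ref{MP} with $\Omega=S^1$, the function $R^2-|\gamma-p|^2-2(t-t_0)$ stays nonnegative. Both claims follow.
\end{proof}

\subsection*{Two facts about plane curves}
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Three points in positive cyclic order on a counterclockwise convex curve span a triangle of nonnegative signed area.
\item\label{C2} An embedded closed plane curve with positive signed curvature is convex and counterclockwise. Such curves form an open subset of $C^2(S^1,\R^2)$.
\end{enumerate}
To see \ref{C1}, suppose that the triangle is nondegenerate and take a point in its interior. This point lies inside the convex curve, so the ray joining it to a point moving along the curve turns once, monotonically and counterclockwise. The ray therefore meets the three vertices in counterclockwise order. The first half of \ref{C2} is classical \cite[\S5-7]{dC}. The second half holds because embeddings of $S^1$ are $C^1$-open and positivity of the curvature is $C^2$-open.

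\subsection*{Convex solutions of the linear equation}
\begin{prop}\label{linear}
Let $0\leq t_0<T$ and let $\beta:S^1\times[t_0,T)\to\R^2$ be any smooth solution of $\mh\beta=0$ such that $\beta(\cdot,t_0)$ is convex and counterclockwise. Then for every $t\in(t_0,T)$,
\begin{equation}\label{tangent}
\beta_s(u,t)\times\big(\beta(v,t)-\beta(u,t)\big)>0\qquad\text{whenever }u\neq v\text{ in }S^1,
\end{equation}
and $\beta\att$ is an embedding with positive signed curvature.
\end{prop}

Note that $\beta(\cdot,t_0)$ is not assumed to be an immersion.

\begin{proof}
Write $\beta_i=\beta(u_i,t)$ for $i=1,2,3$, and let
\[
A(u_1,u_2,u_3,t):=(\beta_2-\beta_1)\times(\beta_3-\beta_1)
=\beta_1\times\beta_2+\beta_2\times\beta_3+\beta_3\times\beta_1
\]
be twice the signed area of the triangle with these vertices. Since $A$ is affine in each $\beta_i$ and $\beta_t=\beta_{ss}$,
\[
A_t=\sum_{i=1}^3\Big(a(u_i,t)A_{u_iu_i}+\tfrac12a_u(u_i,t)A_{u_i}\Big).
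\]
Let $\Omega\subset(S^1)^3$ be the set of triples of distinct points in positive cyclic order. It is open and connected, being the image of the convex set $\{u_1<u_2<u_3<u_1+2\pi\}$. On $\partial\Omega$ two of the points coincide, so $A=0$ there. At time $t_0$ we have $A\geq0$ in $\Omega$ by \ref{C1}, and $A\not\equiv0$ because a simple closed curve does not lie on a line. Thus Lemma \ref{MP} applies.

Let $t>t_0$ and $u\neq v$. Near $(u,u,v)$ the set $\Omega$ is the half-space $\{u_2>u_1\}$, so Lemma \ref{MP}(ii) gives
\[
0<A_{u_2}(u,u,v,t)=\beta_u(u,t)\times\big(\beta(v,t)-\beta(u,t)\big).
\]
This proves \eqref{tangent}. Neither factor on the right can vanish, so $\beta\att$ is an injective immersion. As a function of $v$, the right side has a minimum at $v=u$, and hence $\beta_u\times\beta_{uu}\geq0$.

It remains to make the last inequality strict. For $t>t_0$, identify $\R^2$ with $\mathbb C$ and write $\beta_s=re^{i\theta}$ with $r>0$. The angle $\theta$ is defined only locally, but its derivative
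\[
\theta_u=\frac{\beta_u\times\beta_{uu}}{|\beta_u|^2}\geq0
\]
is a smooth function on $S^1\times(t_0,T)$. By \eqref{commute} we have $\mh\beta_s=k^2\beta_s$. Dividing by $\beta_s$ and taking imaginary parts,
\[
\theta_t=\theta_{ss}+2\frac{r_s}{r}\theta_s
=a\,\theta_{uu}+\Big(\frac{a_u}{2}+2a\frac{r_u}{r}\Big)\theta_u .
\]
Differentiation in $u$ shows that $\theta_u$ solves an equation of the form in Lemma \ref{MP} on $S^1\times(t_0,T)$. At no time is $\theta_u\equiv0$, since a closed immersed curve cannot have constant direction. Lemma \ref{MP}(i), started at any time in $(t_0,t)$, now gives $\theta_u\att>0$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}(a)}
Replacing $u$ by $-u$ if necessary, we assume from now on that $\gb_0$ is counterclockwise. By \eqref{solutions}, Proposition \ref{linear} applies to $\beta=\gb$ with $t_0=0$. So for $0<t<T$ the map $\gb\att$ is an embedding with positive signed curvature. In particular it is uniformly convex, $P_{xy}$ is injective on $\gamma\att$, and $\gb_s\neq0$, which excludes vertical tangent lines. \qed

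\section{The enclosing ball inequality}\label{sec:ball}

For the rest of the paper, $\gamma$ is as in Theorem \ref{main} and $t_0\in(0,T)$ is fixed.

\begin{lem}\label{key}
There is a constant $\delta>0$ such that for all $u,v\in S^1$ and $t\in[t_0,T)$,
\begin{equation}\label{twopoint}
\gb_s(u,t)\times\big(\gb(v,t)-\gb(u,t)\big)\geq\delta\,|\gamma(v,t)-\gamma(u,t)|^2 .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{balls}, the whole flow lies in a closed ball $B$. For each point $p\in B$ and each unit vector $e\in\R^n$, define
\[
\eta:=\big(|\gamma-p|^2+2t,\ e\cdot\gamma\big):S^1\times[0,T)\to\R^2 .
\]
Then $\mh\eta=0$ by \eqref{solutions}.

At time $t_0/2$, the curve $\gb$ is embedded with positive signed curvature, and the $C^2(S^1)$ norm of $\eta$ is bounded independently of $p$ and $e$. By \ref{C2} there is an $\epsilon>0$, \emph{independent of $p$ and $e$}, such that both curves $\gb\pm\epsilon\eta$ are convex and counterclockwise at time $t_0/2$.

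Apply Proposition \ref{linear} to these two solutions, starting at time $t_0/2$, and add the two inequalities \eqref{tangent}. The terms linear in $\epsilon$ cancel, and we obtain
\begin{equation}\label{sum}
\gb_s(u,t)\times\big(\gb(v,t)-\gb(u,t)\big)
+\epsilon^2\,\eta_s(u,t)\times\big(\eta(v,t)-\eta(u,t)\big)\geq0
\end{equation}
for all $u,v\in S^1$, all $t\in[t_0,T)$ and all choices of $p$ and $e$.

Given $(u,t)$, use \eqref{sum} with the constants $p=\gamma(u,t)$ and $e=\gamma_s(u,t)$. For this choice $\eta_s(u,t)=(0,1)$, so
\[
\eta_s(u,t)\times\big(\eta(v,t)-\eta(u,t)\big)=-|\gamma(v,t)-\gamma(u,t)|^2 .
\]
This proves \eqref{twopoint} with $\delta=\epsilon^2$.
\end{proof}

To interpret the lemma, consider for $t\geq t_0$ the set
\begin{equation}\label{ball}
B_{u,t}:=\Big\{X\in\R^n:\ \gb_s(u,t)\times\big(P_{xy}X-\gb(u,t)\big)\geq\delta\,|X-\gamma(u,t)|^2\Big\}.
\end{equation}
The left side of the defining inequality is affine in $X$, so completing the square shows that $B_{u,t}$ is a closed ball. Lemma \ref{key} says that this ball contains $\gamma\att$.

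\section{\texorpdfstring{Proof of Theorem \ref{main}(b)}{Proof of part (b)} assuming a curvature bound}\label{sec:point}

Let $d(t)>0$ be the diameter of $\gamma\att$ in $\R^n$, let $K:=\max k(\cdot,t_0)$, and let $\delta$ be the constant of Lemma \ref{key}. The following estimate is proved in \S\ref{sec:curv}.

\begin{prop}\label{curvature}
For every $t\in[t_0,T)$,
\[
\max k\att\leq\max\left\{\frac{8K}{\delta^2d(t)^2},\ \frac{128}{\delta^3d(t)^4}\right\}.
\]
\end{prop}

We combine it with the standard continuation criterion, which holds for arbitrary closed immersed curves. See \cite[Theorem 1.13]{AG}, or \cite[Proposition 3.11]{Smo} for any codimension.

\begin{lem}\label{continuation}
If a CSF of closed curves in $\R^n$ has maximal time $T<\infty$, then $k$ is unbounded on $S^1\times[0,T)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemmas \ref{balls} and \ref{continuation}, the curvature is unbounded on $S^1\times[t_0,T)$. Proposition \ref{curvature} then forces $\inf_{[t_0,T)}d=0$. So for each $\sigma>0$ there is a time $t_1<T$ at which the curve lies in a closed ball of radius $\sigma$. By Lemma \ref{balls}, it remains in that ball for all $t\in[t_1,T)$. By Cauchy's criterion, $\gamma\att$ converges uniformly to a constant map as $t\to T$.
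\end{proof}

\section{\texorpdfstring{Proof of Proposition \ref{curvature}}{Proof of the curvature bound}}\label{sec:curv}

Fix $t_1\in[t_0,T)$. The constants $K$ and $\delta$ and the inequality \eqref{twopoint} are unaffected by translations of $\R^n$. We may therefore assume that the diameter of $\gamma(\cdot,t_1)$ is realized by a pair of points $\pm q$, so that $|q|=d(t_1)/2$. Set
\[
w:=\gb\times\gb_s,\qquad \rho:=\frac{\delta\,d(t_1)^2}{8}.
\]

\subsection*{Bounds for $w$}
\begin{lem}\label{wbounds}
On $S^1\times[t_0,t_1]$ we have $2\rho\leq w\leq1/\delta$.
\end{lem}

\begin{proof}
Let $u\in S^1$ and $t\in[t_0,t_1]$. The ball $B_{u,t}$ contains $\gamma\att$, so by Lemma \ref{balls} it contains $\pm q$. Averaging the inequality in \eqref{ball} over $X=q$ and $X=-q$ gives
\[
w\geq\delta\big(|q|^2+|\gamma|^2\big)\geq2\rho .
\]
Since $0<w\leq|\gamma|$, it also gives $w\geq\delta w^2$, that is, $w\leq1/\delta$.
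\end{proof}

\subsection*{Evolution of $w$ and $k$}
\begin{lem}\label{evolution}
We have $\mh w\geq k^2w-2k$ everywhere, and $\mh k\leq k^3$ wherever $k>0$.
\end{lem}

\begin{proof}
Applying \eqref{commute} twice to $\mh\gamma=0$, we find
\[
\mh\gamma_s=k^2\gamma_s,\qquad \mh\gamma_{ss}=(k^2)_s\gamma_s+2k^2\gamma_{ss}.
\]
The product rule, together with $|\gb_s|\leq1$ and $|\gb_{ss}|\leq k$, yields
\[
\mh w=\mh\gb\times\gb_s+\gb\times\mh\gb_s-2\,\gb_s\times\gb_{ss}
=k^2w-2\,\gb_s\times\gb_{ss}\geq k^2w-2k .
\]
Where $k>0$, write $\gamma_{ss}=kN$, with $N$ a unit vector perpendicular to $\gamma_s$. Then
\[
2k^3=N\cdot\mh(kN)=\mh k+k|N_s|^2 .
\]
Since $N_s\cdot\gamma_s=-N\cdot\gamma_{ss}=-k$, we have $|N_s|\geq k$, and hence $\mh k\leq k^3$.
\end{proof}

\subsection*{Tso's argument}
\begin{proof}[Proof of Proposition \ref{curvature}]
By Lemma \ref{wbounds}, $w-\rho\geq\rho>0$ on $S^1\times[t_0,t_1]$, so we can define
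\[
M:=\max_{S^1\times[t_0,t_1]}\frac{k}{w-\rho}.
\]
We have $M>0$, because the curvature of a closed curve does not vanish identically. If the maximum is attained at time $t_0$, then $M\leq K/\rho$.

Otherwise it is attained at a point $(u,t)$ with $t_0<t\leq t_1$. There $k>0$, so the function $G:=k-M(w-\rho)$ is smooth near $(u,t)$. It is nonpositive on $S^1\times[t_0,t_1]$ and vanishes at $(u,t)$, so $G_t\geq0$ and $G_{ss}\leq0$ at that point. Using Lemma \ref{evolution} and then $Mw=k+M\rho$, we get at $(u,t)$
\[
0\leq\mh G\leq k^3-M(k^2w-2k)=Mk\,(2-\rho k).
\]
Thus $k(u,t)\leq2/\rho$, and $M\leq2/\rho^2$.

In both cases, the bound $w\leq1/\delta$ gives
\[
\max k(\cdot,t_1)\leq\frac M\delta\leq\frac1\delta\max\left\{\frac K\rho,\ \frac{2}{\rho^2}\right\}.
\]
Substituting $\rho=\delta\,d(t_1)^2/8$ proves the estimate at the arbitrary time $t_1$.
\end{proof}

\end{document}
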